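\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\bar{\mathbb{F}}_q}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mod}{\mathrm{Mod}^\tau}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Rep}{\mathrm{Rep}}

\begin{document}

\title{Torsors over the global Hartl--Pink curve}
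\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a reductive group $G$ over a global function field $F$ we classify the $G$-bundles on the global Hartl--Pink curve attached to an algebraically closed perfectoid field with residue field $\Fbar$. The completely reducible bundles correspond bijectively to Kottwitz's global set $B(F,G)$. All other bundles are unipotent deformations of these, and we determine them together with their automorphism groups. For larger residue fields we obtain a complete system of invariants.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be the function field of a smooth, projective, geometrically connected curve $C$ over a finite field $\F_q$ of characteristic $p$, and let $G$ be a (connected) reductive group over $F$. Fix an algebraically closed, complete non-archimedean field $K\supseteq\Fbar$ with residue field $k$, and let $\sigma$ be its $q$-Frobenius. S.\ D.\ Li-Huerta has introduced a global analogue of the Fargues--Fontaine curve (cf.\ \cite{LH}). A $G$-bundle on this \emph{global Hartl--Pink curve} is a $G$-torsor $\cE$ on $U_K^{\an}$ with an isomorphism $\sigma^\ast\cE\cong\cE$, where the dense open subset $U\subseteq C$ is allowed to shrink. These bundles form the groupoid $\Bun_{G,F}(K)$ of $K$-points of a stack which serves as the Igusa stack for moduli of shtukas.

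Each $A\in G(F\otimes_{\F_q}K)$ defines a $G$-bundle $\cE_A$, the trivial torsor with Frobenius $A\sigma$. In particular we get a bundle $\cE_b$ for every element $b$ of Kottwitz's global set (cf.\ \cite{Kot}, \cite{HK})
$$
B(F,G)=G(\breve F)/\sigma\text{-conjugacy},\qquad \breve F:=F\otimes_{\F_q}\Fbar .
$$
Over a local field the corresponding construction is a bijection on isomorphism classes, by theorems of L.\ Fargues and J.\ Ansch\"utz (cf.\ \cite{Far}, \cite{Ans}). In the global case Li-Huerta proved that $B(F,G)$ classifies the $\Fbar$-points of $\Bun_{G,F}$, and that its basic elements classify the semistable bundles (cf.\ \cite[Theorems B and C]{LH}). He also observed that for general $K$ a description by $B(F,G)$ cannot be expected, because the stack encodes Igusa varieties of positive dimension. To our knowledge the classification of the remaining bundles was open for every $K$.

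We give this classification when $k=\Fbar$, for example for $K=\mathbb{C}_p^\flat$. For $b\in G(\breve F)$ let $\cP_b$ be the set of parabolic subgroups of $G_{\breve F}$ which are stable under $\tau_b\colon g\mapsto b\sigma(g)b^{-1}$. We write $R_P$ for the unipotent radical of a parabolic subgroup $P$, and $\fr_P$ for its Lie algebra. A $G$-bundle is called completely reducible if each of its parabolic reductions has an opposite one.

\begin{theorem}[cf.\ Theorem \ref{thm:cr}]
\label{intro:cr}
Assume $k=\Fbar$.

i) The map $b\mapsto\cE_b$ is a bijection from $B(F,G)$ onto the set of isomorphism classes of completely reducible $G$-bundles.

ii) Every $G$-bundle is isomorphic to $\cE_{ub}$ for some $b\in G(\breve F)$, $P\in\cP_b$ and $u\in R_P(F\otimes_{\F_q}K)$. The class of $b$ in $B(F,G)$ depends only on the bundle, and its formation commutes with all homomorphisms of reductive groups.
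\end{theorem}

It remains to describe the bundles with given $b$. An \emph{isoshtuka} is a finite-dimensional $\breve F$-vector space $D$ with a $\sigma$-semilinear bijection $\tau$. We attach to it the $F$-vector space
$$
H(D):=\mathrm{Coker}\bigl(1-\tau\otimes\sigma\colon D\otimes_k(K/\cO_K)\to D\otimes_k(K/\cO_K)\bigr).
$$
Let $\fg_b$ be the isoshtuka $(\mathrm{Lie}(G)\otimes_F\breve F,\mathrm{Ad}(b)\sigma)$. The group $J_b:=G(\breve F)^{\tau_b}$ acts on the cone of nilpotent classes
$$
\cN_b:=\bigcup_{P\in\cP_b}H(\fr_P)\subseteq H(\fg_b).
$$

\begin{theorem}[cf.\ Theorems \ref{thm:classification} and \ref{thm:linear}]
\label{intro:classification}
Assume $k=\Fbar$. There is an equivalence of groupoids
$$
\Bun_{G,F}(K)\cong\coprod_{b\in B(F,G)}[S_b/J_b].
$$
Here $S_b$ is the union of sets $S(R_P)$, $P\in\cP_b$, and $S(R_P)$ is an iterated torsor under the spaces $H(D)$ for the graded pieces $D$ of $\fr_P$. If $G$ admits a quasi-logarithm, there is a $J_b$-equivariant bijection $S_b\cong\cN_b$.
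\end{theorem}

In the last case $G$-bundles are thus classified by pairs $(b,N)$ with $N\in\cN_b$, and the automorphism group of a bundle is the stabilizer of $N$ in $J_b$. Quasi-logarithms (cf.\ Definition \ref{def:log}) exist for $\GL_n$ and its inner forms for every $p$, for symplectic, orthogonal and unitary groups if $p\neq2$, and for all groups with non-degenerate Killing form. They are needed only for the last sentence of the theorem. As an application we show that $B(F,G)$ accounts for all $G$-bundles if and only if $G$ is a torus (cf.\ Theorem \ref{thm:rigid}).

Both theorems rest on a result for arbitrary $K$. Let $L$ be the completion of the function field of $C_K$ for the Gauss norm, and let $\kappa$ be the function field of $C_k$. We regard $\kappa$ as a subfield of $L$, and define $\cP_b$ for $b\in G(\kappa)$ as above.

\begin{theorem}[cf.\ Theorems \ref{thm:uniformization} and \ref{thm:gauss}]
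\label{intro:general}
Restriction to the Gauss point embeds $\Bun_{G,F}(K)$ fully faithfully into the quotient groupoid of $G(L)$ by $\sigma$-conjugation. Every element of $G(L)$ is $\sigma$-conjugate to $ub$ for some $b\in G(\kappa)$, $P\in\cP_b$ and $u\in R_P(L)$.
\end{theorem}

Together with Proposition \ref{prop:groupoid} this gives complete invariants for $G$-bundles over any $K$. If $k\neq\Fbar$ we do not determine which invariants occur, and Theorem \ref{intro:cr} then fails (cf.\ Section \ref{sec:applications}).

The closest earlier result is the analytic semistability theorem of F.\ Gardeyn (cf.\ \cite{Gar}). It extends Drinfeld's Tate uniformization and is related to the degenerations of shtukas studied by Drinfeld and L.\ Lafforgue (cf.\ \cite{Laf}). For a $\tau$-sheaf over a discretely valued field it provides, after a finite extension and after shrinking the curve, an analytic filtration whose graded pieces have good reduction. For $G=\GL_n$ and $K=\mathbb{C}_p^\flat$ the existence statement in Theorem \ref{intro:cr}.ii) should therefore be attributed to him. Our contributions are the case of arbitrary $G$ in every characteristic, the case of arbitrary $K$, and the classification up to isomorphism.

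The proofs use an exact tensor functor from Frobenius modules over $L$ to Frobenius modules over $\kappa$, which we construct with Hahn series. The failure of a bundle to be defined over $\kappa$ is then measured by a unipotent difference Galois group. The main point is that this group is smooth. Since moreover $[\kappa:\kappa^p]=p$, a theorem of P.\ Gille lets us place it in the unipotent radical of a rational parabolic subgroup, even for small $p$.

\section{Frobenius modules at the Gauss point}

Until Section \ref{sec:classification} the field $k$ is arbitrary. We fix an $\Fbar$-algebra section $k\to\cO_K$. The Gauss norm on $F\otimes_{\F_q}K$ is given by $|\sum f_i\otimes a_i|=\max|a_i|$ for $\F_q$-linearly independent $f_i$. It is multiplicative because $F\otimes_{\F_q}k$ is a domain. The field $L$ is the completed fraction field. Its value group is the divisible group $|K^\times|$, and the subfield $\kappa=\mathrm{Frac}(F\otimes_{\F_q}k)$ maps isomorphically onto its residue field. The map $\mathrm{id}\otimes\sigma$ extends to an automorphism $\sigma$ of $L$ which preserves $\kappa$ and satisfies
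$$
|\sigma(x)|=|x|^q .
$$

By Kaplansky's embedding theorem there is an isometric $k$-algebra homomorphism from $K$ to the field $k((\varpi^{\R}))$ of Hahn series, i.e., of series with well-ordered support (cf.\ \cite{Kap}, \cite{Poo}). We fix one and set
$$
\tL:=\kappa((\varpi^{\R})),\qquad \sigma\Bigl(\sum c_\gamma\varpi^\gamma\Bigr):=\sum\sigma(c_\gamma)\varpi^{q\gamma}.
$$
We obtain a $\sigma$-equivariant isometric embedding $L\subseteq\tL$ over $\kappa$.

\begin{lemma}
\label{lem:fields}
i) Every $k$-basis of $\kappa$ is an orthonormal basis of the $K$-Banach space $L$.

ii) The extension $\tL/L$ is separable.

iii) For every reductive group $G$ over $F$ we have $H^1(\kappa,G)=H^1(L,G)=1$.
\end{lemma}
\begin{proof}
i) Orthonormality follows by clearing denominators. An element of $F\otimes K$ of norm $1$ has the form $f(1+x)$ with $f\in\kappa^\times$, $x\in\kappa\otimes_kK$ and $|x|<1$. It is therefore invertible in the closure of $\kappa\otimes_kK$, so this closure is $L$.

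ii) Choose $t\in F\setminus F^p$. Then $t$ is a $p$-basis of the function fields of $C_K$ and $C_k$. The subfield $L^p(t)$ is dense in $L$ and finite over the complete field $L^p$, hence equal to $L$. As $t\notin\kappa^p$, we have $t\notin\tL^p$. Thus a $p$-basis of $L$ remains $p$-independent in $\tL$.

iii) Torsors under reductive groups over $C_1$-fields are trivial by Steinberg's theorem (cf.\ \cite[8.6]{BS}). By Tsen's theorem this applies to $\kappa$, and to the henselization of the function field of $C_K$ at the Gauss norm. For a smooth affine group, $H^1$ does not change under completion of a henselian field (cf.\ \cite[3.5]{GGMB}).
\end{proof}

For $\Lambda\in\{\kappa,L,\tL\}$ let $\Mod_\Lambda$ be the abelian tensor category of finite-dimensional $\Lambda$-vector spaces with a $\sigma$-semilinear bijection $\tau$. In this category $\mathrm{Hom}(M,M')$ and $\mathrm{Ext}^1(M,M')$ are the kernel and the cokernel of $1-\tau$ on $M^\vee\otimes M'$. We call an object \emph{constant} if it is isomorphic to $D_\Lambda:=D\otimes_\kappa\Lambda$ for some $D\in\Mod_\kappa$.

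\begin{lemma}
\label{lem:filtration}
Every $M\in\Mod_L$ is an iterated extension of constant objects.
\end{lemma}
\begin{proof}
It is enough to find a non-zero constant subobject if $M\neq0$. Let $\|\cdot\|_0$ be the maximum norm for some basis. There is $c\geq1$ with $c^{-1}\|v\|_0^q\leq\|\tau v\|_0\leq c\|v\|_0^q$ for all $v$. Hence
$$
\|v\|:=\lim_{n\to\infty}\|\tau^nv\|_0^{1/q^n}
$$
exists and is an ultrametric $L$-norm equivalent to $\|\cdot\|_0$. It satisfies $\|\tau v\|=\|v\|^q$.

Vectors whose norms are pairwise distinct modulo $|L^\times|$ are linearly independent. For $v\neq0$ there are thus $m<n$ with $\|v\|^{q^n-q^m}\in|L^\times|$, and so $\|v\|\in|L^\times|$. It follows that
$$
\overline M:=\{v:\|v\|\leq1\}/\{v:\|v\|<1\}
$$
is a non-zero $\kappa$-vector space, on which $\tau$ is bijective. It is finite-dimensional, since lifts of linearly independent vectors are linearly independent. Choose a basis $\bar e=(\bar e_1,\dots,\bar e_r)$ and write $\tau(\bar e)=\bar eX$ with $X\in\GL_r(\kappa)$. Take any lift $e^{(0)}$ of $\bar e$ and put $e^{(n+1)}:=\tau(e^{(n)})X^{-1}$. Then
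$$
\|e^{(n+1)}-e^{(n)}\|\leq\|e^{(1)}-e^{(0)}\|^{q^n}\quad\text{and}\quad\|e^{(1)}-e^{(0)}\|<1 .
$$
The limit $e$ is a lift of $\bar e$ with $\tau(e)=eX$. It spans a constant subobject.
\end{proof}

\begin{lemma}
\label{lem:hahn}
For $D\in\Mod_\kappa$ the map $1-\tau$ is bijective on $D_{\tL}/D$. Consequently $D\mapsto D_{\tL}$ is fully faithful, and its essential image is closed under extensions.
\end{lemma}
\begin{proof}
Write $D_{\tL}=D^-\oplus D\oplus D^+$ according to the sign of the exponents. On $D^\pm$ the map $1-\tau$ is injective, because $\tau$ multiplies the leading exponent by $q$. An element $x\in D^+$ has the preimage $\sum_{n\geq0}\tau^nx$. An element $x\in D^-$ has the preimage $-\sum_{n\geq1}\tau^{-n}x$. The latter is a Hahn series, since for each $\delta>0$ only finitely many of the sets $q^{-n}\,\mathrm{supp}(x)$ meet $(-\infty,-\delta]$.
\end{proof}

\begin{theorem}
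\label{thm:red}
For $M\in\Mod_L$ the vector space $M\otimes_L\tL$ has a unique $\tau$-stable $\kappa$-form $\red(M)$. This defines an exact $F$-linear tensor functor
$$
\red\colon\Mod_L\to\Mod_\kappa
$$
with $\red(D_L)=D$. Every subobject of $D_L$ equals $D'_L$ for a subobject $D'\subseteq D$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:filtration} and \ref{lem:hahn} the object $M\otimes_L\tL$ is constant. Full faithfulness shows that its $\kappa$-form is unique and is respected by all morphisms. Uniqueness gives the compatibility with tensor products, and exactness can be checked over $\tL$. If $M\subseteq D_L$, then $\red(M)\subseteq D$, and the subspaces $M$ and $\red(M)_L$ of $D_L$ agree because they agree over $\tL$.
\end{proof}

\section{Uniformization at the Gauss point}

For $\Lambda\in\{\kappa,L\}$ let $\cB(\Lambda,G)$ be the groupoid whose objects are the $A\in G(\Lambda)$, and whose morphisms $A\to A'$ are the $g\in G(\Lambda)$ with $A'=gA\sigma(g)^{-1}$. For $b\in G(\kappa)$ we define $\tau_b$, $\cP_b$ and $J_b$ as in the introduction, with $\kappa$ in place of $\breve F$. Lemma \ref{lem:hahn}, applied in a faithful representation, shows that
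\begin{equation}
\label{eq:ff}
b,b'\in G(\kappa),\quad g\in G(\tL),\quad b'=gb\sigma(g)^{-1}\quad\Longrightarrow\quad g\in G(\kappa).
\end{equation}

\begin{definition}
For $b\in G(\kappa)$ we set
$$
S_b:=G(L)\backslash\{Y\in G(\tL): Yb\sigma(Y)^{-1}\in G(L)\}.
$$
For an algebraic group $R$ over $\kappa$ with a $\sigma$-semilinear automorphism $\tau$ we write $\partial y:=y\tau(y)^{-1}$ and set
$$
S(R):=R(L)\backslash\{y\in R(\tL):\partial y\in R(L)\}.
$$
\end{definition}

The group $J_b$ acts on $S_b$ from the right. For $\tau=\tau_b$ we have $Yb\sigma(Y)^{-1}=(\partial Y)b$. Hence $S(R)\subseteq S_b$ for every $\tau_b$-stable subgroup $R\subseteq G_\kappa$.

\begin{proposition}
\label{prop:groupoid}
Sending $Y$ to $Yb\sigma(Y)^{-1}$ induces an equivalence
$$
\coprod_b[S_b/J_b]\cong\cB(L,G),
$$
where $b$ runs through representatives of the $\sigma$-conjugacy classes in $G(\kappa)$.
\end{proposition}
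\begin{proof}
We use the Tannakian formalism as in \cite[Section 3]{Ans}. For $A\in G(L)$ the functor $V\mapsto\red(V\otimes_FL,A\sigma)$ is a fiber functor on $\Rep_F(G)$ over $\kappa$, endowed with a semilinear tensor automorphism. By Lemma \ref{lem:fields}.iii) it is isomorphic to $V\mapsto(V\otimes_F\kappa,b\sigma)$ for some $b\in G(\kappa)$. Over $\tL$ this isomorphism is an element $Y\in G(\tL)$ with $A\sigma(Y)=Yb$. This proves essential surjectivity. If also $A'\sigma(Y')=Y'b'$, then $g\in G(L)$ is a morphism $A\to A'$ if and only if $Y'^{-1}gY$ $\sigma$-conjugates $b$ into $b'$. Full faithfulness now follows from \eqref{eq:ff}.
\end{proof}

The next proposition is an instance of the Picard--Vessiot construction for difference equations (cf.\ \cite{vdPS}). We give a direct proof.

\begin{proposition}
\label{prop:monodromy}
Let $Y\in G(\tL)$ represent an element of $S_b$, and let $Z\subseteq G_L$ be the schematic closure of $Y$. Then $Z_{\tL}=Y\cdot\Gamma_{\tL}$ for a smooth, unipotent, $\tau_b$-stable subgroup $\Gamma\subseteq G_\kappa$.
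\end{proposition}
\begin{proof}
Put $A:=Yb\sigma(Y)^{-1}$. Let $\sigma$ act on $\cO(G)\otimes_FL$ through the coefficients, and define
$$
(\tau f)(y):=(\sigma f)(A^{-1}yb).
$$
As $\cO(G)$ is the union of finite-dimensional subspaces stable under left and right translations, $\cO(G)\otimes_FL$ becomes a union of objects of $\Mod_L$. We have $(\tau f)(Y)=\sigma(f(Y))$, so the ideal $I$ of $Z$ is $\tau$-stable.

The automorphism $f\mapsto f(Y\,\cdot\,)$ of $\cO(G)\otimes_F\tL$ transforms $\tau$ into the map $h\mapsto(\sigma h)(b^{-1}\,\cdot\,b)$. This is the action of $\tau_b$ on functions, and it preserves $\cO(G)\otimes_F\kappa$. By Theorem \ref{thm:red} the image of $I\otimes_L\tL$ is therefore defined over $\kappa$. In other words, $Z_{\tL}=Y\cdot\Gamma_{\tL}$ for a $\tau_b$-stable closed subscheme $\Gamma\subseteq G_\kappa$, which contains $1$.

Evaluation at $Y$ embeds $\cO(Z)$ into $\tL$. By Lemma \ref{lem:fields}.ii) the scheme $Z$ is geometrically reduced, and hence so is $\Gamma$. For $f\in I$ the function $(z,\gamma)\mapsto f(z\gamma)$ is killed by the injection
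$$
\cO(Z)\otimes_\kappa\cO(\Gamma)\to\tL\otimes_\kappa\cO(\Gamma).
$$
Thus $Z\cdot\Gamma\subseteq Z$, and consequently $\Gamma\cdot\Gamma\subseteq\Gamma$. A closed submonoid of an algebraic group is a subgroup, so $\Gamma$ is a smooth subgroup of $G_\kappa$.

Finally, let $V$ be a faithful representation of $G$. Choose a filtration $(M_i)$ of $(V\otimes_FL,A\sigma)$ with constant graded pieces, and put $D_i:=Y^{-1}\red(M_i)\subseteq V\otimes_F\kappa$. Then $Y$ carries $D_i\otimes\tL$ onto $M_i\otimes\tL$. The induced maps on graded pieces are defined over $L$, because $\red(M_i/M_{i-1})\subseteq M_i/M_{i-1}$. The elements of $G$ which match the two filtrations and induce these same maps form a closed $L$-subscheme. It contains $Y$, hence $Z$. So $\Gamma$ preserves each $D_i$ and acts trivially on $D_i/D_{i-1}$.
\end{proof}

Over an imperfect field a smooth unipotent subgroup need not lie in any proper parabolic subgroup. We overcome this with two theorems.

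\smallskip
(G) If $\kappa'$ is a field of characteristic $p$ with $[\kappa':\kappa'^p]\leq p$ and $M$ is a simply connected semisimple group over $\kappa'$, then every unipotent subgroup of $M(\kappa')$ lies in the unipotent radical of a parabolic $\kappa'$-subgroup (cf.\ \cite[Theorem 2]{Gil}).

\smallskip
(T) Let $\Sigma$ be a convex subcomplex of a thick spherical building, and assume that some simplex of $\Sigma$ has no opposite in $\Sigma$. Then some non-empty simplex of $\Sigma$ is stable under all automorphisms of the building which preserve $\Sigma$. This is Tits's center conjecture, proved in \cite{MT}, \cite{LR} and \cite{RC}.

\begin{lemma}
\label{lem:envelope}
Assume that the derived group of $G$ is simply connected. Then every smooth, unipotent, $\tau_b$-stable subgroup $\Gamma\subseteq G_\kappa$ lies in $R_P$ for some $P\in\cP_b$.
\end{lemma}
\begin{proof}
Let $P\in\cP_b$ be minimal with $\Gamma\subseteq P$, and suppose that the image $\Gamma'$ of $\Gamma$ in $M:=P/R_P$ is non-trivial. The derived group of $M$ is again simply connected. Let $\kappa_s$ be a separable closure of $\kappa$ and extend $\sigma$ to it. In the building of $M_{\kappa_s}$ the parabolic subgroups containing $\Gamma'(\kappa_s)$ form a convex subcomplex $\Sigma$ (cf.\ \cite{Ser}). It is preserved by $\tau_b$ and by $\mathrm{Gal}(\kappa_s/\kappa)$.

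The group $\Gamma'(\kappa_s)$ is non-trivial by smoothness, and it lies in the derived group of $M$. As $[\kappa_s:\kappa_s^p]=p$, (G) yields a parabolic subgroup $Q$ with $\Gamma'(\kappa_s)\subseteq R_Q$. Any opposite of $Q$ meets $R_Q$ trivially, so it does not belong to $\Sigma$. By (T) some proper parabolic subgroup in $\Sigma$ is stable under $\tau_b$ and the Galois group. It descends to $\kappa$, and it contains $\Gamma'$ because $\Gamma'$ is smooth. Its preimage in $P$ contradicts the minimality of $P$.
\end{proof}

\begin{theorem}
\label{thm:uniformization}
For every $b\in G(\kappa)$ we have
$$
S_b=\bigcup_{P\in\cP_b}S(R_P).
$$
In particular, every element of $G(L)$ is $\sigma$-conjugate to $ub$ for some $b\in G(\kappa)$, $P\in\cP_b$ and $u\in R_P(L)$.
\end{theorem}
\begin{proof}
Let $Y$ represent an element of $S_b$. We must find $P\in\cP_b$ with $Y\in G(L)R_P(\tL)$.

Suppose first that the derived group is simply connected. Take $Z$ and $\Gamma$ from Proposition \ref{prop:monodromy} and $P$ from Lemma \ref{lem:envelope}. The schematic image of $Z\to(G/R_P)_L$ becomes a single rational point over $\tL$, so it is an $L$-rational point. This point lifts to $G(L)$ since $R_P$ is split unipotent, and the claim follows.

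In general choose a central extension $G'\to G$ by an $F$-torus such that $G'$ has simply connected derived group (cf.\ \cite[3.1]{CT}). By Lemma \ref{lem:fields}.iii) the element $A=Yb\sigma(Y)^{-1}$ lifts to $G'(L)$. Apply Proposition \ref{prop:groupoid} and the first case to a lift, and project to $G$. This gives $A=Y_1b_1\sigma(Y_1)^{-1}$ with $b_1\in G(\kappa)$, $P_1\in\cP_{b_1}$ and $Y_1\in G(L)R_{P_1}(\tL)$. By \eqref{eq:ff} we have $c:=Y^{-1}Y_1\in G(\kappa)$, and $P:=cP_1c^{-1}$ is as required.

The last assertion follows from Proposition \ref{prop:groupoid}.
\end{proof}

\section{Restriction of bundles to the Gauss point}

We fix a reductive model of $G$ over a dense open subset of $C$, with a closed embedding into some $\GL_n$. Let $U$ be a dense affine open of this subset, and choose a finite map $t\colon U\to\mathbb{A}^1_{\F_q}$. For $\rho\geq1$ in $|K^\times|$ let $U_\rho\subseteq U_K^{\an}$ be the smooth connected affinoid $\{|t|\leq\rho\}$, and let $|\cdot|_\rho$ be the supremum norm on $\cO(U_\rho)$. The ring $\cO(U_1)$ is the closure of $\cO(U)\otimes_{\F_q}K$ in $L$, and $|\cdot|_1$ is the Gauss norm. The Frobenius induces isomorphisms $\sigma\colon\cO(U_\rho)\cong\cO(U_{\rho^q})$, and
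\begin{equation}
\label{eq:norms}
|\sigma f|_\rho\leq|\sigma f|_{\rho^q}=|f|_\rho^q,\qquad\lim_{\rho\to1}|f|_\rho=|f| .
\end{equation}
The last formula holds because $|f|_\rho=\max_i|a_i|_\rho^{1/i}$, where the $a_i$ are the coefficients of the characteristic polynomial of $f$ over the disc. Put
$$
\cO^\dagger:=\bigcup_U\bigcup_{\rho>1}\cO(U_\rho)\subseteq L .
$$

Torsors on $U_\rho$ are the same as torsors over the ring $\cO(U_\rho)$, by their Tannakian description (cf.\ \cite[2.1]{LH}). For $\rho>1$ a torsor with Frobenius on $U_\rho$ extends uniquely to $U_K^{\an}$, since its Frobenius pullbacks live on the $U_{\rho^{q^m}}$ and glue. Hence $\Bun_{G,F}(K)$ is the groupoid of $G$-torsors $\cE$ over $\cO^\dagger$ with an isomorphism $\sigma^\ast\cE\cong\cE$. By Lemma \ref{lem:fields}.iii), base change to $L$ gives a functor to $\cB(L,G)$.

\begin{lemma}
\label{lem:overconvergence}
Let $X$ be an $n\times n$ matrix over $\cO^\dagger$. Then every $x\in L^n$ with $x=X\sigma(x)$ lies in $(\cO^\dagger)^n$.
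\end{lemma}
\begin{proof}
Choose $U$ such that $X$ is defined on some $U_\rho$ with $\rho>1$. Choose $c>\max(1,|X|)$ and $r>0$ with $cr^{q-1}<1$.

We first show that $x\in\cO(U_1)^n$ after shrinking $U$. For a dense open $V\subseteq U_k$ let $L_V$ be the closure of $\cO(V)\otimes_kK$ in $L$. By Lemma \ref{lem:fields}.i) there are $V$ and $x_0\in L_V^n$ with $|x-x_0|<r$. Shrinking $U$ and $V$, we may assume that the finite set $U_k\setminus V$ contains no point of $C(\Fbar)$, i.e., no $\sigma$-periodic point. Define $V_m\subseteq U_k$ by $\cO(V_m)=\sigma^m\cO(V)$. The vectors $(X\sigma)^mx_0\in L_{V_m}^n$ converge to $x$, and
$$
\cO(V_m)\cap\cO(V_{m'})=\cO(U_k)\qquad\text{for }m'\gg m .
$$
Choose a $k$-basis of $\kappa$ which contains bases of both $\cO(V_m)$ and $\cO(V_{m'})$. It is orthonormal, so the distance from $x$ to $L_{U_k}^n$ is at most the maximum of its distances to $L_{V_m}^n$ and $L_{V_{m'}}^n$. Letting $m$ grow, we get $x\in L_{U_k}^n=\cO(U_1)^n$.

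We may now choose $x_0\in(\cO(U)\otimes K)^n$ with $|x-x_0|<r$. Then $y:=x-x_0$ satisfies $y=X\sigma(y)+z$, where $z=X\sigma(x_0)-x_0$ and $|z|<r$. By \eqref{eq:norms} there is $\rho>1$ with $|X|_\rho<c$ and $|z|_\rho<r$, and $w\mapsto X\sigma(w)+z$ is a contraction of the ball $\{|w|_\rho\leq r\}$ in $\cO(U_\rho)^n$. It is also a contraction of the ball of radius $r$ in $L^n$. The two fixed points coincide, so $y\in\cO(U_\rho)^n$.
\end{proof}

\begin{theorem}
\label{thm:gauss}
The functor $\Bun_{G,F}(K)\to\cB(L,G)$ is fully faithful. If $k=\Fbar$ it is an equivalence, and every $G$-bundle is isomorphic to $\cE_{ub}$ for some $b\in G(\breve F)$, $P\in\cP_b$ and $u\in R_P(F\otimes_{\F_q}K)$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:overconvergence} applies to any finite projective $\cO^\dagger$-module with Frobenius: write it as a direct summand of a free module and extend the Frobenius by zero. Hence restriction to $L$ is fully faithful on vector bundles. The isomorphisms between two $G$-torsors form a closed subscheme of the scheme of isomorphisms between the associated vector bundles of rank $n$. As $\cO^\dagger\to L$ is injective, the first assertion follows.

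Next, the $\sigma$-conjugacy classes in $G(L)$ are open. Indeed, fix $A\in G(L)$ and a sufficiently small $r>0$. For $A'$ close to $A$ the map $g\mapsto A'\sigma(g)A^{-1}$ is a contraction of $\{g\in G(L):|g-1|\leq r\}$, and its fixed point is a morphism $A\to A'$.

If $k=\Fbar$, then $\kappa=\breve F$, and $F\otimes K$ is dense in $L$. Since $R_P$ is an affine space, the element $u$ in Theorem \ref{thm:uniformization} can be taken in $R_P(F\otimes K)$. Then $ub$ is the restriction of $\cE_{ub}$.
\end{proof}

\section{Classification of $G$-bundles}
\label{sec:classification}

In this section $k=\Fbar$. Thus $\kappa=\breve F$, and $\Mod_\kappa$ is the category of isoshtukas. By a theorem of Drinfeld this category is semisimple (cf.\ \cite[Appendix A]{LRS}). In particular the additive functor $H$ of the introduction is exact. When $b$ is fixed we write $\tau$ for $\tau_b$.

\begin{lemma}
\label{lem:H}
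Let $D$ be an isoshtuka. Then $1-\tau$ is surjective on $D$ and on $D_{\tL}$, with kernel $D^\tau$ in both cases. There are natural isomorphisms
$$
S(D)\xrightarrow{\ \partial\ }D_L/(1-\tau)D_L\longrightarrow H(D).
$$
\end{lemma}
\begin{proof}
The first assertion follows from semisimplicity and Lemma \ref{lem:hahn}, and it implies that $\partial$ is bijective. On $D\otimes_\kappa\mathfrak{m}_L$ the map $1-\tau$ is inverted by the geometric series, so it is surjective on $D\otimes_\kappa\cO_L$. Finally, $L/\cO_L=\kappa\otimes_k(K/\cO_K)$ by Lemma \ref{lem:fields}.i).
\end{proof}

\begin{definition}[cf.\ \cite{KV}]
\label{def:log}
A \emph{quasi-logarithm} for $G$ is a morphism of $F$-schemes $\ell\colon G\to\mathrm{Lie}(G)$ which is equivariant for conjugation and satisfies $\ell(1)=0$ and $d\ell_1=\mathrm{id}$.
\end{definition}

For inner forms of $\GL_n$ one can take $g\mapsto g-1$. If $G$ has a representation whose trace form on $\mathrm{Lie}(G)$ is non-degenerate, one can take the orthogonal projection of $g-1$ to $\mathrm{Lie}(G)$. This gives the examples of the introduction.

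\begin{lemma}
\label{lem:devissage}
Let $P,Q\in\cP_b$ and $R:=R_P\cap R_Q$.

i) The group $R$ is smooth with Lie algebra $\fr=\fr_P\cap\fr_Q$. It has a finite central series $R=R_1\supseteq R_2\supseteq\cdots$ of smooth $\tau$-stable subgroups, with Lie algebras $\fr_i$, and $\tau$-equivariant isomorphisms $h\mapsto\bar h$ from $R_i/R_{i+1}$ onto the isoshtukas $D_i:=\fr_i/\fr_{i+1}$.

ii) The map $\partial$ is surjective on $R(\kappa)$ and on $R(\tL)$.

iii) A quasi-logarithm $\ell$ restricts to a $\tau$-equivariant isomorphism of schemes $R\cong\fr$, and $\ell(hg)\equiv\ell(g)+\bar h$ modulo $\fr_{i+1}$ for $g\in R$ and $h\in R_i$.
\end{lemma}
\begin{proof}
i) The group $P\cap Q$ contains a maximal torus of $G_\kappa$, and over $\kappa_s$ the group $R$ is the product of the root groups common to $R_P$ and $R_Q$. Let $\lambda$ be the sum of the coroots of the roots in $R_P$. It is defined over $\kappa$, and the roots in $R_P$ are exactly those of positive $\lambda$-weight. The root groups of weight at least $i$ generate a normal subgroup $R_{P,i}$ of $P$. These subgroups form a central series of $R_P$. They do not depend on the torus, so they are $\tau$-stable (cf.\ \cite[XXVI.2.1]{SGA3}).

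The quotient $R_{P,i}/R_{P,i+1}$ is a vector group on which $\lambda$ acts with the single weight $i$. This action is also independent of the torus, as the possible $\lambda$ are conjugate under $R_P$. A $\mathbb{G}_m$-equivariant morphism between vector spaces of weight $i$ is linear. So the quotient has a unique $\lambda$-equivariant isomorphism to its Lie algebra with differential the identity, and by uniqueness this isomorphism commutes with $\tau$. Put $R_i:=R\cap R_{P,i}$.

ii) This follows from i) and Lemma \ref{lem:H} by induction along the series.

iii) The map $\ell$ commutes with $\tau$ and with $\lambda$. So it sends $R_P$, the set contracted to $1$ by $\lambda$, into $\fr_P$. The same holds for $Q$, whence $\ell(R)\subseteq\fr$. Both $R$ and $\fr$ are affine spaces on which $\lambda$ has positive weights. An equivariant map between such spaces with invertible differential at the origin is an isomorphism, by the graded Nakayama lemma.

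The component of weight $j$ of $\ell(hg)-\ell(g)$ is a polynomial of weight $j$ in the coordinates of $g$ and $h$, and it vanishes for $h=1$. All coordinates of $h$ have weight at least $i$. So this component is zero for $j<i$ and independent of $g$ for $j=i$. For $j=i$ and $g=1$ it equals $\bar h$, because $d\ell_1=\mathrm{id}$.
\end{proof}

By a \emph{parabolic reduction} of a $G$-bundle $\cE$ we mean a Frobenius-stable parabolic subgroup of the inner form $\cE\times^GG$ over $U_K^{\an}$ for some $U$, or equivalently over $\cO^\dagger$.

\begin{lemma}
\label{lem:parabolics}
For $A\in G(F\otimes K)$ the parabolic reductions of $\cE_A$ correspond bijectively to the parabolic subgroups of $G_L$ which are stable under $g\mapsto A\sigma(g)A^{-1}$. This bijection respects opposition. If $A=b\in G(\breve F)$, these subgroups are the elements of $\cP_b$.
\end{lemma}
\begin{proof}
The ring $\cO^\dagger$ is a field. Indeed, let $f\in\cO^\dagger$ have norm $1$. Its reduction $\bar f\in\breve F$ is a unit on $U_k$ for small $U$, and $|f/\bar f-1|_\rho<1$ for $\rho$ close to $1$.

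Embed the scheme of parabolic subgroups of $G$ equivariantly into $\mathbb{P}(W)$ for some $W\in\Rep_F(G)$. A stable parabolic subgroup of $G_L$ gives a subobject of rank one of $(W\otimes_FL,A\sigma)$. By Theorem \ref{thm:gauss} for $\mathbb{G}_m$ and Lemma \ref{lem:overconvergence}, this line is defined over $\cO^\dagger$. If $A=b$, it is defined over $\kappa$ by Theorem \ref{thm:red}. Opposition can be tested after a field extension.
\end{proof}

\begin{theorem}
\label{thm:cr}
i) The map $b\mapsto\cE_b$ is a bijection from $B(F,G)$ onto the set of isomorphism classes of completely reducible $G$-bundles.

ii) If $\cE\cong\cE_{ub}$ as in Theorem \ref{thm:gauss}, then the class of $b$ in $B(F,G)$ depends only on $\cE$ and is functorial in $G$.
\end{theorem}
\begin{proof}
ii) By Lemma \ref{lem:devissage}.ii) we have $u=\partial y$ for some $y\in R_P(\tL)$, that is, $ub=yb\sigma(y)^{-1}$. By \eqref{eq:ff} the class of $b$ is the only class in $B(F,G)$ which becomes isomorphic to $\cE$ over $\tL$. This description is functorial.

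i) Injectivity follows from ii). We show that $\cE_b$ is completely reducible. By Lemma \ref{lem:parabolics} a parabolic reduction is an element $P\in\cP_b$. The group $R_P(\kappa)$ acts simply transitively on the opposites of $P$ over $\kappa$. Let $P'$ be one of them, and write $\tau(P')=vP'v^{-1}$ with $v\in R_P(\kappa)$. Choose $g\in R_P(\kappa)$ with $\partial g=v^{-1}$. Then $P^-:=g^{-1}P'g$ is a $\tau$-stable opposite of $P$.

Conversely, assume that $\cE_{ub}$ is completely reducible, with $u\in R_P(F\otimes K)$. Its reduction $P$ has a stable opposite, which equals $hP^-h^{-1}$ for some $h\in R_P(L)$. Write $h^{-1}ub\sigma(h)=u'b$, so that $u'\in R_P(L)$. Then $P^-$ is stable under both $\tau$ and $\mathrm{Int}(u')\circ\tau$. Hence $u'\in R_P\cap P^-=1$, and $\cE_{ub}\cong\cE_b$ by Theorem \ref{thm:gauss}.
\end{proof}

\begin{theorem}
\label{thm:classification}
There is an equivalence
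$$
\Bun_{G,F}(K)\cong\coprod_{b\in B(F,G)}[S_b/J_b],\qquad S_b=\bigcup_{P\in\cP_b}S(R_P).
$$
For $P,Q\in\cP_b$ and $R=R_P\cap R_Q$ we have $S(R_P)\cap S(R_Q)=S(R)$. Each map $S(R/R_{i+1})\to S(R/R_i)$ is surjective, and its fibers are torsors under $H(D_i)$.
\end{theorem}
\begin{proof}
The first assertion combines Proposition \ref{prop:groupoid} with Theorems \ref{thm:uniformization} and \ref{thm:gauss}.

Let $y\in R_P(\tL)$ and $y'\in R_Q(\tL)$ satisfy $y'=gy$ with $g\in G(L)$. The $L$-scheme $R_Q\cap gR_P$ contains $y'$, so it is a torsor under the split unipotent group $R$. Hence it has an $L$-point $h$, and $h^{-1}y'\in R(\tL)$. This gives the formula for the intersection.

Let $\bar y$ represent an element of $S(R/R_i)$. Lift $\bar y$ to an $\tL$-point $y$ of $R/R_{i+1}$, and lift $\partial\bar y$ to an $L$-point $u$. Then $u$ and $\partial y$ differ by an element of the central subgroup $(D_i)_{\tL}$. By Lemma \ref{lem:H} we can change $y$ so that $\partial y=u$. This proves surjectivity. The group $S(D_i)\cong H(D_i)$ acts freely on $S(R/R_{i+1})$ by multiplication. It acts transitively on the fibers, because $R/R_{i+1}\to R/R_i$ is surjective on $L$-points.
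\end{proof}

We now linearize $S_b$. By semisimplicity, an $F$-linear functor from isoshtukas to $F$-vector spaces is the same as a family of modules over the division algebras $\mathrm{End}(D)$, with $D$ simple. So monomorphisms and epimorphisms of such functors split. We may therefore fix $F$-linear maps, natural in $D$,
$$
s\colon H(D)\to D_L,\qquad\pi\colon D_{\tL}\to D^\tau,
$$
such that $s$ is a section of the projection and $\pi$ is the identity on $D^\tau$.

\begin{theorem}
\label{thm:linear}
Let $\ell$ be a quasi-logarithm for $G$. For every $b\in G(\breve F)$ there is a $J_b$-equivariant bijection $\cN_b\cong S_b$. Consequently
$$
\Bun_{G,F}(K)\cong\coprod_{b\in B(F,G)}[\cN_b/J_b].
$$
The bundle attached to $N\in H(\fr_P)$ restricts to $ub\in G(L)$, where $u\in R_P(L)$ is determined by $\ell(u)=s(N)$.
\end{theorem}
\begin{proof}
Let $R=R_P\cap R_Q$ with $P,Q\in\cP_b$. By Lemma \ref{lem:devissage}.iii) the map $\ell$ induces isomorphisms $R/R_i\cong\fr/\fr_i$. Call $y\in(R/R_i)(\tL)$ \emph{normalized} if
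$$
\ell(\partial y)\in s(H(\fr/\fr_i))\quad\text{and}\quad\pi(\ell(y))=0 .
$$
We prove two statements by induction on $i$, the case $i=1$ being trivial.

a) For each $N\in H(\fr/\fr_i)$ there is exactly one normalized $y$ with $\ell(\partial y)=s(N)$.

b) Each class in $S(R/R_i)$ contains exactly one normalized element.

For $y\in(R/R_{i+1})(\tL)$ and $m\in(D_i)_{\tL}$ we have
$$
\ell(\partial(my))=\ell(\partial y)+(1-\tau)m,\qquad\pi(\ell(my))=\pi(\ell(y))+\pi(m).
$$
If the image of $y$ in $R/R_i$ is normalized, then $\pi(\ell(y))\in D_i^\tau$. In that case the coset $D_i^\tau y$ contains exactly one element killed by $\pi\circ\ell$.

For a), let $N\in H(\fr/\fr_{i+1})$. A solution must lift the normalized element attached to the image of $N$ in $H(\fr/\fr_i)$. If $y$ is any lift of this element, then $s(N)-\ell(\partial y)\in(D_i)_{\tL}$. By Lemma \ref{lem:H} this difference equals $(1-\tau)m$ for some $m\in(D_i)_{\tL}$, which is unique up to $D_i^\tau$. Exactly one choice makes $my$ normalized.

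For b), take a class in $S(R/R_{i+1})$. By induction it has a representative $y$ with normalized image, and the representatives with this property are the $my$ with $m\in(D_i)_L$. Write $\ell(\partial y)=s(N)+z$, where $N$ is the class of $\ell(\partial y)$ in $H(\fr/\fr_{i+1})$. Naturality of $s$ gives $z\in(D_i)_L$, and exactness of $H$ gives $z\in(1-\tau)(D_i)_L$. Now $\ell(\partial(my))$ lies in the image of $s$ if and only if $(1-\tau)m=-z$. Again $m$ exists and is unique up to $D_i^\tau$, and exactly one choice makes $my$ normalized.

By a) and b) we obtain bijections $H(\fr)\cong S(R)$. As $s$ and $\pi$ are natural, they are compatible with the inclusions of $R$ into $R_P$ and $R_Q$. We have $H(\fr_P)\cap H(\fr_Q)=H(\fr)$ by exactness, and $S(R_P)\cap S(R_Q)=S(R)$ by Theorem \ref{thm:classification}. So the bijections glue to a bijection $\cN_b\cong S_b$.

Finally, $j\in J_b$ sends the class of $y$ to the class of $yj$, which is also the class of $j^{-1}yj$. The map $\mathrm{Ad}(j^{-1})$ is an automorphism of the isoshtuka $\fg_b$, so it commutes with $s$ and $\pi$. Hence conjugation by $j$ preserves normalized elements, and the bijection is equivariant.
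\end{proof}

\section{Applications}
\label{sec:applications}

We keep the assumption $k=\Fbar$, except in the final example. An isoshtuka is called trivial if it is spanned by its $\tau$-invariants.

\begin{theorem}
\label{thm:vector}
The category of vector bundles on the global Hartl--Pink curve is abelian. The functor $D\mapsto\cE(D)$ identifies isoshtukas with its semisimple objects, and
$$
\mathrm{Ext}^1(\cE(D),\cE(D'))\cong H(D^\vee\otimes D').
$$
The $F$-vector space $H(D)$ is zero if $D$ is trivial, and infinite-dimensional otherwise.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:gauss} and its proof the category is equivalent to $\Mod_L$. The first assertions now follow from Lemma \ref{lem:filtration}, Theorem \ref{thm:red} and Lemma \ref{lem:H}. If $D$ is trivial, then $H(D)=0$ because $1-\sigma$ is surjective on $K$.

Let $\mathcal{A}=k[\varphi^{\pm1}]$ be the twisted Laurent polynomial ring with $\varphi c=c^q\varphi$, and let $\mathcal{Q}$ be its skew field of fractions. Let $\varphi$ act on $K/\cO_K$ from the left by $\sigma$, and on $D$ from the right by $\tau^{-1}$. Then
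$$
H(D)=D\otimes_{\mathcal{A}}(K/\cO_K).
$$
A non-zero $f\in\mathcal{A}$ of top degree $n$ is surjective on $K$, and $|f(a)|=|a|^{q^n}$ if $|a|>1$. Hence $K/\cO_K$ is a $\mathcal{Q}$-vector space. Its dimension is infinite, since elements $a$ for which the numbers $\log|a|>0$ are pairwise distinct in $\R_{>0}/q^{\Z}$ are linearly independent. So $H(D)$ is an infinite direct sum of copies of $D\otimes_{\mathcal{A}}\mathcal{Q}$. If the latter vanishes, every vector of $D$ lies in a $\tau$-stable $k$-subspace of finite dimension. Such a subspace is spanned by invariants by Lang's theorem, so $D$ is trivial.
\end{proof}

\begin{theorem}
\label{thm:rigid}
The bundle $\cE_b$ is the only $G$-bundle with invariant $b$ if and only if the isoshtuka $\fr_P$ is trivial for every $P\in\cP_b$. Every $G$-bundle comes from $B(F,G)$ if and only if $G$ is a torus.
\end{theorem}
\begin{proof}
The bundle $\cE_b$ corresponds to the class of $1$ in $S_b$, which is fixed by $J_b$. So it is the only bundle with invariant $b$ exactly if $S_b$ is a point. The first assertion follows from Theorems \ref{thm:classification} and \ref{thm:vector}. It settles the case of tori.

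Assume that $G$ is not a torus. By Steinberg's theorem $G_{\breve F}$ has a Borel subgroup $P$. Choose a maximal torus $T\subseteq P$. All such pairs are conjugate under $G(\breve F)$, so $(P,T)$ is stable under $\tau_b$ for some $b$. Let $\lambda$ be the sum of the positive coroots, let $f\in F\setminus\F_q$, and put $b':=\lambda(f)b$. Then $P\in\cP_{b'}$, and the two Frobenius maps on $\det\fr_P$ differ by the factor $f^m$ for some $m>0$. If $\fr_P$ were trivial for both $b$ and $b'$, we would have $f^m=\sigma(x)/x$ for some $n\geq1$ and $x\in(F\otimes\F_{q^n})^\times$. Taking norms would give $f^{mn}=1$, which is false.
\end{proof}

We finish by showing that Theorem \ref{thm:cr} fails if $k\neq\Fbar$. Let $F=\F_q(t)$, and choose $x\in k\setminus\Fbar$ and $a\in K$ with $|a|>1$. Put $g:=a(t-x)$, and let $\cE$ be the bundle of rank two on $(\mathbb{A}^1_K)^{\an}$ with
$$
\tau e_1=e_2,\qquad\tau e_2=e_1+ge_2 .
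$$
The map $w\mapsto(g+\sigma w)^{-1}$ is a contraction of $\cO_L$. If $w$ is its fixed point, then $v:=we_1+e_2$ satisfies $\tau v=(g+\sigma w)v$.

For $h\in L^\times$ divide $h$ by a scalar of the same norm and reduce to $k(t)$. Let $d(h)$ be the sum of the orders of the result at the distinct points $x^{q^n}$, $n\in\Z$. Then $d$ is a $\sigma$-invariant homomorphism, so $d(h)$ is an invariant of the object $(L,h\sigma)$. It equals $1$ for $Lv$ and $-1$ for the quotient $\cE_L/Lv$. On the other hand, it vanishes for every line bundle on the curve. Indeed, the rings $\cO(U_\rho)$ are principal ideal domains here, and units of $\cO(U_1)$ of norm $1$ reduce to units on $U_k$. Therefore $\cE$ has no Frobenius-stable line subbundle, and in particular it is completely reducible.

Suppose that $\cE\cong\cE_b$ with $b\in\GL_2(\breve F)$. By Theorem \ref{thm:red} the line $Lv$ would be defined over $\kappa$. For small $U$ its intersection with $\cO(U_k)^2$ would then define a Frobenius-stable line subbundle of $\cE$, a contradiction.

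\begin{thebibliography}{GGMB}

\bibitem[Ans]{Ans} J.\ Ansch\"utz, \emph{Reductive group schemes over the Fargues--Fontaine curve}, Math.\ Ann.\ 374 (2019).

\bibitem[BS]{BS} A.\ Borel, T.\ A.\ Springer, \emph{Rationality properties of linear algebraic groups II}, T\^ohoku Math.\ J.\ 20 (1968).

\bibitem[CT]{CT} J.-L.\ Colliot-Th\'el\`ene, \emph{R\'esolutions flasques des groupes lin\'eaires connexes}, J.\ reine angew.\ Math.\ 618 (2008).

\bibitem[Far]{Far} L.\ Fargues, \emph{$G$-torseurs en th\'eorie de Hodge $p$-adique}, Compos.\ Math.\ 156 (2020).

\bibitem[GGMB]{GGMB} O.\ Gabber, P.\ Gille, L.\ Moret-Bailly, \emph{Fibr\'es principaux sur les corps valu\'es hens\'eliens}, Algebr.\ Geom.\ 1 (2014).

\bibitem[Gar]{Gar} F.\ Gardeyn, \emph{The structure of analytic $\tau$-sheaves}, J.\ Number Theory 100 (2003).

\bibitem[Gil]{Gil} P.\ Gille, \emph{Unipotent subgroups of reductive groups in characteristic $p>0$}, Duke Math.\ J.\ 114 (2002).

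\bibitem[HK]{HK} P.\ Hamacher, W.\ Kim, \emph{On $G$-isoshtukas over function fields}, Selecta Math.\ 27 (2021).

\bibitem[Kap]{Kap} I.\ Kaplansky, \emph{Maximal fields with valuations}, Duke Math.\ J.\ 9 (1942).

\bibitem[KV]{KV} D.\ Kazhdan, Y.\ Varshavsky, \emph{Endoscopic decomposition of certain depth zero representations}, in: Studies in Lie theory, Progr.\ Math.\ 243, Birkh\"auser, 2006.

\bibitem[Kot]{Kot} R.\ Kottwitz, \emph{$B(G)$ for all local and global fields}, arXiv:1401.5728.

\bibitem[Laf]{Laf} L.\ Lafforgue, \emph{Une compactification des champs classifiant les chtoucas de Drinfeld}, J.\ Amer.\ Math.\ Soc.\ 11 (1998).

\bibitem[LRS]{LRS} G.\ Laumon, M.\ Rapoport, U.\ Stuhler, \emph{$\mathcal{D}$-elliptic sheaves and the Langlands correspondence}, Invent.\ Math.\ 113 (1993).

\bibitem[LR]{LR} B.\ Leeb, C.\ Ramos-Cuevas, \emph{The center conjecture for spherical buildings of types $F_4$ and $E_6$}, Geom.\ Funct.\ Anal.\ 21 (2011).

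\bibitem[LH]{LH} S.\ D.\ Li-Huerta, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $z$-adique globale}, arXiv:2602.04978.

\bibitem[MT]{MT} B.\ M\"uhlherr, J.\ Tits, \emph{The center conjecture for non-exceptional buildings}, J.\ Algebra 300 (2006).

\bibitem[Poo]{Poo} B.\ Poonen, \emph{Maximally complete fields}, Enseign.\ Math.\ 39 (1993).

\bibitem[RC]{RC} C.\ Ramos-Cuevas, \emph{The center conjecture for thick spherical buildings}, Geom.\ Dedicata 166 (2013).

\bibitem[Ser]{Ser} J.-P.\ Serre, \emph{Compl\`ete r\'eductibilit\'e}, S\'eminaire Bourbaki, Exp.\ 932, Ast\'erisque 299 (2005).

\bibitem[SGA3]{SGA3} M.\ Demazure, A.\ Grothendieck, \emph{Sch\'emas en groupes III}, Lecture Notes in Math.\ 153, Springer, 1970.

\bibitem[vdPS]{vdPS} M.\ van der Put, M.\ F.\ Singer, \emph{Galois theory of difference equations}, Lecture Notes in Math.\ 1666, Springer, 1997.

\end{thebibliography}

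\end{document}
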